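\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{A short proof of the refined interface estimate\\ for a nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Smaily and Jerrard proved that certain solutions of a semilinear wave
equation in $\R^{1+2}$ are close, in a scaled $H^1$ norm, to a hyperbolic
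tangent profile centred near a timelike minimal surface. We give a short proof
of their theorem. A rough $L^2$ bound, known beforehand, makes it possible to
estimate the error on every normal segment by solving one linear first-order
equation, with no smallness condition.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
El Smaily and Jerrard \cite{EJ}, which describes interfaces in solutions of
\begin{equation}\label{nlw}
u_{tt}-\Delta u+\frac{2}{\eps^2}(u^2-1)u=0
\qquad\text{in }\R^{1+2},\qquad 0<\eps\le1 .
\end{equation}
Throughout, $\Gamma\subset(-T_*,T^*)\times\R^2$ is a smooth embedded timelike
surface with zero Minkowskian mean curvature, whose time slices are simple
closed curves. We denote by $\mathcal O$ the region it encloses, and by
$\sign_{\mathcal O}$ the function equal to $1$ in $\mathcal O$ and to $-1$
elsewhere. The starting point is a theorem of Jerrard; see also
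Galv\~ao-Sousa and Jerrard \cite{GJ}.

\begin{atheo}[\cite{J}]\label{thmA}
There are solutions $u_\eps$ of \eqref{nlw}, $0<\eps\le1$, such that whenever
$0<T_0<T_*$ and $0<T^0<T^*$,
\begin{equation}\label{rough}
\|u_\eps-\sign_{\mathcal O}\|_{L^2((-T_0,T^0)\times\R^2)}\le C\sqrt\eps,
\end{equation}
with $C$ independent of $\eps$.
\end{atheo}

This locates the interface but does not determine its shape. In \cite{EJ},
$\sign_{\mathcal O}$ is replaced by a function $U_\eps$ with a hyperbolic
tangent profile, and the error is shown to be $O(\eps^{3/2})$ in $L^2$, with
gradient $O(\eps^{1/2})$ in $L^2$. We prove the same statement, for the same
$u_\eps$ and $U_\eps$.

The main task is to show that a function $f$ of one variable is close to a
translate $q$ of $\tanh(\cdot/\eps)$ when the defect $r=\eps f'-(1-f^2)$ is
small. The difference $w=f-q$ solves
\[
\eps w'+(f+q)\,w=r .
\]
In \cite{EJ} this is treated as a Riccati equation for $w$ and solved by a
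contraction argument. That requires small data, so the normal segments are
divided into good and bad ones, which need separate arguments. Our observation
is that \eqref{rough} already controls the coefficient $f+q$: on \emph{every}
normal segment it is within $C\sqrt\eps$ of $2\sign$ in $L^2$. We may therefore
regard the equation as linear. An error of this size in the coefficient changes
the decay estimate for the integrating factor only by constants, however large
$C$ may be.

This removes the fixed point argument and the division into cases, and it gives
the bound on the position of the interface at once. Two further ingredients of
\cite{EJ} also drop out. The lower energy bound quoted there from
\cite[Lemma 5.3]{GJ} is replaced by one integration by parts. Away from
$\Gamma$, we apply the ordinary Sobolev inequality to
$\min\{(u_\eps-U_\eps)^2,1\}$, in place of a relative isoperimetric inequality
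in each component of the complement of a tube around $\Gamma$.

Several ideas below are taken from \cite{EJ}: the equation for $w$, started at
a zero of $f$ and estimated with Young's inequality; uniqueness of the optimal
translation by convexity; the Sobolev embedding along the curve; and the use of
$W^{1,1}\subset L^{3/2}$ away from $\Gamma$. That an estimate like \eqref{rough}
bounds the translation by $C\eps$ was noted, in one space dimension, in
\cite[Remark 2.3]{GJ}. Lemma \ref{L.defect} is the classical completion of the
square of Bogomolny \cite{B} and Modica and Mortola \cite{MM}, localized by a
weight as in the relative entropy of Fischer, Laux and Simon \cite{FLS}.

After \cite{EJ}, del Pino, Jerrard and Musso \cite{dPJM} constructed interface
solutions in all dimensions and described them to arbitrary order, by
linearizing about an approximate solution. They assume that $\Gamma$ is
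initially at rest and choose their own initial data, so their result does not
contain the theorem considered here. We know of no proof of that theorem other
than the one in \cite{EJ}.

\subsection{Normal coordinates}\label{S.coords}

Let $\Gamma$ be parametrized by $\psi(y)=(y_0,\vec\psi(y))$, where
$y=(y_0,y_1)\in(-T_*,T^*)\times\Sone$. As in \cite{EJ}, we take
$\vec\psi(y)=\frac12(\alpha(y_0+y_1)+\beta(y_0-y_1))$ for smooth closed curves
with $|\alpha'|=|\beta'|=1$; this formula plays no role below. Let $\nu$ be the
inward Minkowskian unit normal, and put
\[
\Psi(y,z):=\psi(y)+z\,\nu(y).
\]
The coordinate $z$ is the signed Minkowskian distance to $\Gamma$. Given
$0<T_0<T_1<T_*$, $0<T^0<T^1<T^*$ and $\rho>0$, we write
\begin{gather*}
Y:=(-T_1,T^1)\times\Sone,\qquad I:=(-\rho,\rho),\qquad
\mathcal S:=(-T_0,T^0)\times\R^2,\\
\mathcal N:=\Psi(Y\times I),\qquad \mathcal M:=\mathcal S\setminus\mathcal N .
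\end{gather*}
As in \cite{J,EJ}, $\rho$ is small. Thus $\Psi$ is a diffeomorphism of
$\overline{Y\times I}$ onto a compact subset of $(-T_*,T^*)\times\R^2$, it maps
the faces $y_0=-T_1$ and $y_0=T^1$ outside $\mathcal S$, and
$\sign_{\mathcal O}\Psi(y,z)=\sign z$ for $z\ne0$. We set
$v_\eps:=u_\eps\circ\Psi$, and we write $v_\eps(y)$ for the function
$v_\eps(y,\cdot)$ on $I$. \emph{A norm without subscript is that of $L^2(I)$.}

\subsection{Construction of $U_\eps$, and the main theorem}

Let $q_\eps(z):=\tanh(z/\eps)$, so that $\eps q_\eps'=1-q_\eps^2$, and let
$\tau_sf(z):=f(z-s)$. Fix a smooth even function $\chi$ with $z\chi'(z)\le0$,
equal to $1$ for $|z|\le\rho/3$ and to $0$ for $|z|\ge2\rho/3$. The truncated
profile
\[
Q_\eps:=\chi q_\eps+(1-\chi)\sign
\]
is smooth and nondecreasing, and vanishes only at $0$. Since $Q_\eps-q_\eps$ and
its derivatives are exponentially small, we have by scaling
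\begin{equation}\label{Qfacts}
\begin{gathered}
\|Q_\eps-q_\eps\|_{H^1(\R)}\le C\eps^2,\\
\|Q_\eps-\sign\|_{L^2(\R)}+\eps\|Q_\eps'\|_{L^2(\R)}
+\eps^2\|Q_\eps''\|_{L^2(\R)}\le C\sqrt\eps .
\end{gathered}
\end{equation}
For $f\in L^2(I)$, define
\[
\delta(f):=\min_{s\in\R}\|f-\tau_sQ_\eps\|.
\]
The minimum exists because the norm is continuous in $s$ and constant on each
of the half-lines $\pm s\ge2\rho$. We call any minimizer an \emph{optimal
translation} for $f$.

Let $s_*(y)$ be the optimal translation for $v_\eps(y)$; its uniqueness is part
of the theorem. Set
\[
V_\eps(y,z):=Q_\eps(z-s_*(y)),\qquad
U_\eps:=\begin{cases}
V_\eps\circ\Psi^{-1}&\text{in }\mathcal N,\\
\sign_{\mathcal O}&\text{in }\mathcal M .
\end{cases}
\]
(In \cite{EJ} the first formula is used up to $|z|=2\rho$. This gives the same
function, since we will see that $|s_*|<\rho/6$.) Errors are measured in the norm
\[
\|w\|^2_{H^1_\eps(\Omega)}:=\frac1\eps\|w\|^2_{L^2(\Omega)}
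+\eps\|Dw\|^2_{L^2(\Omega)},
\]
where $D$ is the space-time gradient.

\begin{thm}[{\cite[Lemma 1 and Theorem 1]{EJ}}]\label{main}
Let $u_\eps$ be the solutions of Theorem \ref{thmA}, let $0<T_0<T_*$ and
$0<T^0<T^*$, and take $T_1,T^1,\rho$ from Proposition \ref{prior} below. There
are $\eps_0,C>0$ such that for $0<\eps\le\eps_0$ the optimal translation
$s_*(y)$ is unique for every $y\in Y$,
\begin{equation}\label{main1}
\|u_\eps-U_\eps\|_{H^1_\eps((-T_0,T^0)\times\R^2)}\le C\eps,
\end{equation}
and
\begin{equation}\label{main2}
\int_{\Sone}s_*^2+(\partial_{y_0}s_*)^2+(\partial_{y_1}s_*)^2\,dy_1\le C\eps^2
\qquad\text{for every }y_0\in(-T_1,T^1).
\end{equation}
\end{thm}

\begin{rem}
The theorem is stated in \cite{EJ} for $\eps\in(0,1]$, but there too $s_*$ is
shown to be well defined only for small $\eps$. For $\eps_0<\eps\le1$ one may
put $s_*=0$. Then \eqref{main2} is trivial, and \eqref{main1} only asks for a
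uniform $H^1$ bound, which \eqref{rough} and Proposition \ref{prior} provide.
\end{rem}

\subsection{Prior results}

The solutions in Theorem \ref{main} are specified by the energy estimates of
\cite{J}, which we now state. Let
\[
e_\eps(f):=\frac\eps2(\partial_zf)^2+\frac1{2\eps}(1-f^2)^2,\qquad
c_0:=\int_\R e_\eps(q_\eps)\,dz=\frac43,
\]
and, with $D_y=(\partial_{y_0},\partial_{y_1})$,
\begin{align*}
\Theta_1(y_0)&:=\int_{\Sone}\Big[\int_I(1+z^2)\,e_\eps(v_\eps)\,dz-c_0\Big]dy_1,\\
\Theta_2(y_0)&:=\int_{\Sone}\int_I z^2(v_\eps-\sign z)^2\,dz\,dy_1,\\
\Theta_3(y_0)&:=\int_{\Sone}\int_I\frac\eps2|D_yv_\eps|^2+z^2e_\eps(v_\eps)\,dz\,dy_1 .
\end{align*}

\begin{proposition}[\cite{J}]\label{prior}
The solutions of Theorem \ref{thmA} have the following properties. Given $T_0$
and $T^0$, there are $T_1,T^1,\rho$ as in Section \ref{S.coords} and constants
$C,R$, all independent of $\eps$, such that
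\begin{gather}
\Theta_j(y_0)\le C\eps^2\qquad\text{for }j=1,2,3\text{ and all }y_0\in(-T_1,T^1),
\label{Theta}\\
\int_{\mathcal M}\eps|Du_\eps|^2+\frac1\eps(1-u_\eps^2)^2\,dx\,dt\le C\eps^2,
\label{far}\\
u_\eps(t,x)=-1\qquad\text{for }(t,x)\in\mathcal S\text{ with }|x|\ge R .
\label{support}
\end{gather}
\end{proposition}

See Theorem 1, Section 2.4, Propositions 10 and 13, and Section 6 of \cite{J};
property \eqref{support} is finite speed of propagation. These facts and
\eqref{rough} are also the starting point of \cite{EJ}, where they are recalled
as Proposition 1.\footnote{In \cite{EJ} the potential term of $\Theta_1$ is
printed with $\eps^{-2}$ in place of $\eps^{-1}$, and the weight in $\Theta_2$
appears both as $z^2$ and as $|z|$. On any reading, the bounds stated there
imply \eqref{Theta}.} The solutions have smooth Cauchy data and hence are
smooth. We use nothing else about them.

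We will also use the elementary Sobolev inequality
\begin{equation}\label{sob}
\sup|g|\le\ell^{-1/2}\|g\|_{L^2}+\ell^{1/2}\|g'\|_{L^2},
\end{equation}
for $g\in H^1$ on an interval or circle of length at least $\ell$. It holds
because, on a subinterval of length $\ell$, $|g|$ is at most its mean value plus
$\int|g'|$.

\section{The optimal translation}

In this section and the next we fix a number $A$, which need not be small, and
consider functions $f\in H^1(I)$ such that
\begin{equation}\label{H}
\|f-\sign\|\le A\sqrt\eps .
\end{equation}
Constants may depend on $A$, $\rho$ and $\chi$, but not on $f$ or $\eps$. Define
\[
F_f(s):=\int_I f\,\tau_sQ_\eps'\,dz .
\]

\begin{proposition}\label{P.shift}
There are $K,\kappa>0$ such that the following hold, with $J:=(-K\eps,K\eps)$,
whenever $K\eps\le\rho/6$ and $f$ satisfies \eqref{H}.
\begin{itemize}
\item[\rm(a)] $f$ has a zero in $J$. Every optimal translation for $f$ lies in
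$J$ and is a zero of $F_f$.
\item[\rm(b)] If $\delta(f)\le\kappa\sqrt\eps$, then $F_f'\ge\kappa/\eps$ on $J$.
In particular, the optimal translation is unique.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $b$ be an optimal translation. By \eqref{H} and \eqref{Qfacts},
\begin{equation}\label{crude}
\|f-\tau_bQ_\eps\|=\delta(f)\le\|f-Q_\eps\|\le C\sqrt\eps .
\end{equation}
We can therefore fix $K$ so that $\|g-\sign\|^2<K\eps$ both for $g=f$ and for
$g=\tau_bQ_\eps$. A continuous function $g$ with no zero in $J$ has the wrong
sign on one half of $J$, and so satisfies $\|g-\sign\|^2\ge K\eps$. Hence $f$
and $\tau_bQ_\eps$ each vanish somewhere in $J$, and the latter means that
$b\in J$.

For $s\in J$, the function $\tau_sQ_\eps'$ has compact support in $I$, and
$\int_I\tau_sQ_\eps\,\tau_sQ_\eps'=0$. Thus
$\frac{d}{ds}\frac12\|f-\tau_sQ_\eps\|^2=F_f(s)$, and so $F_f(b)=0$.

(b) For $s\in J$, an integration by parts gives
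\[
F_f'(s)=-\int_If\,\tau_sQ_\eps''
=\int_I\tau_bQ_\eps'\,\tau_sQ_\eps'-\int_I(f-\tau_bQ_\eps)\,\tau_sQ_\eps'' .
\]
The functions $\tau_bQ_\eps'$ and $\tau_sQ_\eps'$ are nonnegative, and on $J$
both are at least $\eps^{-1}\sech^2(2K)$. With $c:=2K\sech^4(2K)$, it follows
from \eqref{Qfacts} that $F_f'(s)\ge c\,\eps^{-1}-C\eps^{-3/2}\delta(f)$.
Take $\kappa:=c/(1+C)$.
\end{proof}

\section{Coercivity of the defect}

For $f\in H^1(I)$ let
\[
r(f):=\eps f'-(1-f^2).
\]
The next proposition is the heart of the proof. It places no restriction on the
size of $r(f)$.

\begin{proposition}\label{P.coercive}
If $f$ satisfies \eqref{H}, $K\eps\le\rho/6$, and $b$ is any optimal translation
for $f$, then
\[
\|f-\tau_bQ_\eps\|+\eps\|(f-\tau_bQ_\eps)'\|\le C\big(\|r(f)\|+\eps^2\big).
\]
\end{proposition}

\begin{proof}
Write $r=r(f)$ and $w_s:=f-\tau_sq_\eps$. For every $s$,
\begin{equation}\label{ode}
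\eps w_s'+(f+\tau_sq_\eps)\,w_s=r .
\end{equation}

First let $a\in J$ be a zero of $f$, and put $p:=f+\tau_aq_\eps$. Since
$w_a(a)=0$,
\[
w_a(z)=\frac1\eps\int_a^z\exp\Big(-\frac1\eps\int_t^zp\Big)\,r(t)\,dt .
\]
By \eqref{H}, and because $|a|<K\eps$, there is a constant $M$ such that
\[
\|p-2\tau_a\sign\|\le\|f-\sign\|+2|a|^{1/2}+\|q_\eps-\sign\|_{L^2(\R)}
\le M\sqrt\eps .
\]
If $t$ lies between $a$ and $z$, then $\int_t^z\tau_a\sign=|z-t|$, on either
side of $a$. So by the Cauchy--Schwarz inequality,
\[
\int_t^zp\ \ge\ 2|z-t|-M\sqrt{\eps|z-t|}\ \ge\ |z-t|-\tfrac14M^2\eps .
\]
Hence $|w_a(z)|\le e^{M^2/4}\int_I\eps^{-1}e^{-|z-t|/\eps}|r(t)|\,dt$, and
Young's inequality gives $\|w_a\|\le2e^{M^2/4}\|r\|$. By the optimality of $b$
and \eqref{Qfacts},
\begin{equation}\label{L2}
\|w_b\|\le\|w_a\|+C\eps^2\le C(\|r\|+\eps^2).
\end{equation}

For the derivative, use \eqref{ode} with $s=b$. As
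$|f+\tau_bq_\eps|\le2+|w_b|$, and $\|w_b\|\le C\sqrt\eps$ by \eqref{crude}
and \eqref{Qfacts},
\[
\eps\|w_b'\|\le\|r\|+2\|w_b\|+C\sqrt\eps\,\sup_I|w_b|
\le\|r\|+C\|w_b\|+\frac\eps2\|w_b'\| .
\]
The last step is \eqref{sob}, with $\ell$ a small constant multiple of $\eps$.
Together with \eqref{L2}, this gives
$\|w_b\|+\eps\|w_b'\|\le C(\|r\|+\eps^2)$. By \eqref{Qfacts} we may replace
$q_\eps$ by $Q_\eps$.
\end{proof}

The defect, in turn, is controlled by the integrands of
$\Theta_1,\Theta_2,\Theta_3$.

\begin{lem}\label{L.defect}
For every $f\in H^1(I)$ and $\eps\in(0,1]$,
\[
\frac1{2\eps}\|r(f)\|^2\le\int_Ie_\eps(f)\,dz-c_0
+C\int_Iz^2\big[e_\eps(f)+(f-\sign z)^2\big]dz .
\]
\end{lem}

\begin{proof}
Let $G(t):=t-t^3/3$, so that $\frac1{2\eps}r(f)^2=e_\eps(f)-G(f)'$ and
$|G(f)'|\le e_\eps(f)$. The weight $\xi(z):=1-(z/\rho)^4$ vanishes at $\pm\rho$,
and $\int_I\xi'G(\sign z)\,dz=-c_0$. Writing $1=\xi+(1-\xi)$ and integrating by
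parts, we get
\[
-\int_IG(f)'\le-c_0+\int_I\xi'\,\big[G(f)-G(\sign z)\big]+\int_I(1-\xi)\,e_\eps(f).
\]
It remains to note that $|\xi'|+(1-\xi)\le Cz^2$, and that for $\sigma=\pm1$,
\[
|G(f)-G(\sigma)|=\tfrac13(f-\sigma)^2|f+2\sigma|
\le(f-\sigma)^2\big(1+(f+\sigma)^2\big)\le(f-\sigma)^2+2e_\eps(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on we omit the subscript $\eps$ from $u,v,U,V$. By \eqref{Theta} and
Lemma \ref{L.defect},
\begin{equation}\label{two}
\int_{\Sone}\|D_yv(y)\|^2\,dy_1\le C\eps,\qquad
\int_{\Sone}\|r(v(y))\|^2\,dy_1\le C\eps^3
\end{equation}
for every $y_0\in(-T_1,T^1)$. We first check that \eqref{H} holds on every
normal segment.

\begin{lem}\label{L.every}
There is a constant $A$ such that $\|v(y)-\sign\|\le A\sqrt\eps$ for all $y\in Y$.
\end{lem}

\begin{proof}
Let $m(y):=\|v(y)-\sign\|$. By the triangle inequality, $m$ is locally Lipschitz
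and $|\partial_{y_j}m|\le\|\partial_{y_j}v\|$ almost everywhere on each
$y_j$-line. Estimate \eqref{rough}, on a slab that contains $\mathcal N$, gives
$\int_Ym^2\le C\eps$. Apply \eqref{sob} in the variable $y_0$, with $\ell$
independent of $\eps$, then square and integrate in $y_1$. By \eqref{two},
\[
\int_{\Sone}m(y_0,y_1)^2\,dy_1\le C\int_Ym^2+\|\partial_{y_0}v\|^2\,dy\le C\eps
\qquad\text{for every }y_0 .
\]
Now \eqref{sob} in the variable $y_1$ and \eqref{two} give $m\le C\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K,\kappa,J$ from Proposition \ref{P.shift} for this $A$, and assume that
$K\eps\le\rho/6$.

\medskip\noindent\textbf{1. Uniqueness and estimates of $s_*$.}
Let $d(y):=\delta(v(y))$. By Proposition \ref{P.coercive} and \eqref{two},
$\int_{\Sone}d^2\,dy_1\le C\eps^3$ for every $y_0$. Since $\delta$ is the
distance to a subset of $L^2(I)$, it is $1$-Lipschitz, and so
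$|\partial_{y_1}d|\le\|\partial_{y_1}v\|$. Hence \eqref{sob} on $\Sone$, with
$\ell=\eps$, yields
\[
d(y)\le C\eps^{-1/2}\eps^{3/2}+C\eps^{1/2}\eps^{1/2}\le C\eps
\qquad\text{for every }y\in Y .
\]
For small $\eps$ this is less than $\kappa\sqrt\eps$. By Proposition
\ref{P.shift}, $s_*(y)$ is then unique, and it is the only zero in $J$ of the
smooth function
\[
F(y,s):=\int_Iv(y,z)\,Q_\eps'(z-s)\,dz,
\]
which satisfies $\partial_sF\ge\kappa/\eps$ on $Y\times J$. By the implicit
function theorem, $s_*$ is smooth and
\begin{equation}\label{Ds}
|D_ys_*|=\frac{|D_yF|}{\partial_sF}
\le\frac\eps\kappa\,\|Q_\eps'\|_{L^2(\R)}\,\|D_yv\|\le C\sqrt\eps\,\|D_yv\| .
\end{equation}
Since $|s_*|<K\eps$, \eqref{main2} follows from \eqref{Ds} and \eqref{two}.

\medskip\noindent\textbf{2. Estimates near $\Gamma$.}
By \eqref{Ds} and \eqref{Qfacts},
$\|D_yV\|=|D_ys_*|\,\|Q_\eps'\|_{L^2(\R)}\le C\|D_yv\|$. Combining this with
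Proposition \ref{P.coercive}, we have at every $y\in Y$
\[
\frac1\eps\|v-V\|^2+\eps\|\partial_z(v-V)\|^2+\eps\|D_y(v-V)\|^2
\le C\Big(\frac1\eps\|r(v)\|^2+\eps^3+\eps\|D_yv\|^2\Big).
\]
Integrate over $Y$, use \eqref{two}, and change variables by $\Psi$. For
$W:=u-U$, the result is
\begin{equation}\label{near}
\|W\|^2_{H^1_\eps(\mathcal N)}\le C\eps^2 .
\end{equation}

\medskip\noindent\textbf{3. Estimates away from $\Gamma$.}
As $|s_*|<\rho/6$, we have $V=\sign z$ for $|z|\ge5\rho/6$. So $U$ is smooth in
$\mathcal S$, and on $\mathcal M$ it satisfies $U=\pm1$ and $DU=0$. In view of
\eqref{far} and \eqref{near}, it remains to show that
$\int_{\mathcal M}W^2\le C\eps^3$.

On $\mathcal M$ we have $|1-u^2|=|W|\,|W+2U|$, and therefore
\begin{equation}\label{wells}
|W|\le|1-u^2|\qquad\text{unless }1<|W|<3 .
\end{equation}
Let $g:=\min\{W^2,1\}$ on $\mathcal S$. Almost everywhere,
\[
|Dg|\le\Big(\frac1\eps W^2+\eps|DW|^2\Big)\mathbf 1_{\{|W|<1\}} .
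\]
Using \eqref{near} in $\mathcal N$, and \eqref{wells} and \eqref{far} in
$\mathcal M$, we find that $\int_{\mathcal S}|Dg|\le C\eps^2$. Enlarge $R$ so
that $\mathcal N\cup(\mathcal O\cap\mathcal S)\subset\{|x|<R\}$. Then $g=0$ for
$|x|\ge R$ by \eqref{support}, and integration along lines in the $x_1$
direction gives $\int_{\mathcal S}g\le2R\int_{\mathcal S}|Dg|$. The Sobolev
embedding $W^{1,1}\subset L^{3/2}$ in the three-dimensional cylinder
$\mathcal S\cap\{|x|<R\}$ now shows that
\[
\int_{\mathcal S}g^{3/2}\le C\Big(\int_{\mathcal S}|Dg|\Big)^{3/2}\le C\eps^3 .
\]
Finally, $g=1$ in the exceptional case of \eqref{wells}, so by \eqref{far},
\[
\int_{\mathcal M}W^2\le\int_{\mathcal M}(1-u^2)^2+9g^{3/2}\le C\eps^3 .
\]
This proves \eqref{main1}.
\end{proof}

\end{document}
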